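\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}

\title{Kalai's problem on unions of convex sets: A short proof of the exponential lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(f_r(d,s_1,\ldots,s_r)\) be the Tverberg number of \(\R^d\) when the \(j\)-th part may be covered by a union of \(s_j\) convex sets. Chen, Ge, Shu, Wang and Xu answered two questions of Alon and Smorodinsky by proving that
\[
f_r(d,s,\ldots,s)>s^r
\]
for \(r\ge2\), \(s\ge1\) and \(d\ge 2r-2\). Ge, Shu and Xu later extended this to \(d\ge r\). Both proofs begin with a planar configuration and then pass to higher dimensions. We give a one-page proof for all \(d\ge r\) that needs no planar base case, no lifting and no metric estimate. The points are listed in lexicographic order along a single polygonal path. A few more lines give \(f_r(d,s,\ldots,s)>(r-1)(d-r+2)s^r\) in the same range.
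\end{abstract}

\section{Introduction}
\subsection{Background}
By \emph{Tverberg's theorem}~\cite{Tverberg}, any \((r-1)(d+1)+1\) points of \(\R^d\) can be divided into \(r\) parts whose convex hulls share a point, and no smaller number suffices. The case \(r=2\) is \emph{Radon's theorem}~\cite{Radon}; see~\cite{BS} for a survey. In the 1970s, Kalai asked what happens when each part may be covered by several convex sets instead of one~\cite[Problem~6.6]{BK}.

A set is \emph{\(s\)-convex} if it is a union of \(s\) convex sets, some of which may be empty. We write \(f_r(d,s_1,\ldots,s_r)\) for the smallest \(n\) such that any \(n\) points of \(\R^d\) can be divided into parts \(P_1,\ldots,P_r\) so that \(C_1\cap\cdots\cap C_r\ne\emptyset\) whenever each \(C_j\) is an \(s_j\)-convex set containing \(P_j\).

\subsection{The known bounds and their proofs}
Alon and Smorodinsky~\cite{AS} proved that \(f_r(d,s,\ldots,s)=O\big(dr^2\log r\cdot s^r\log(s^r+1)\big)\). They asked whether \(f_2(2,s,s)\) is linear in \(s\), and whether \(f_r(d,s,\ldots,s)\) is at most polynomial in \(r\), \(d\) and \(s\). The main theorem of Chen, Ge, Shu, Wang and Xu shows that neither is the case.

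\begin{theorem}[\cite{CGSWX}]\label{thm:CGSWX}
If \(r\ge2\), \(s\ge1\) and \(d\ge2r-2\), then \(f_r(d,s,\ldots,s)>s^r\). In particular, \(f_2(2,s,s)>s^2\).
\end{theorem}

Their proof has two stages. The first places \(s^2\) points on short arcs of \(s\) large circles, forming a \emph{scalloped polygon}, and uses a trigonometric estimate to control the tangents to these arcs. The second takes a product with \(r-2\) regular polygons and returns to the planar case by an argument about extreme points.

Ge, Shu and Xu~\cite{GSX} relaxed the hypothesis to \(d\ge r\), with the planar construction of~\cite{CGSWX} as a black box at the start of their proof. They also showed that \(f_2(2,s,s)=\Theta(s^2)\), and that \(f_r(d,s,\ldots,s)=\Omega\big((d-r+2)s^r\log(s+1)\big)\) for \(d\ge r+2\). Colored versions of the problem are studied in~\cite{GSX,KS}.

\subsection{Our contributions}
We prove the following bound directly, for all \(r\) at once.

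\begin{theorem}\label{thm:main}
If \(d\ge r\ge2\) and \(s_1,\ldots,s_r\ge1\), then \(f_r(d,s_1,\ldots,s_r)>s_1s_2\cdots s_r\).
\end{theorem}

Since \(2r-2\ge r\), this contains Theorem~\ref{thm:CGSWX}, including its planar case. For equal \(s_j\) the statement is due to Ge, Shu and Xu~\cite{GSX}, and what is new here is the proof. It replaces both stages above by one formula, quotes no earlier result, and is verified by reading off the sign of the lowest-order term of a polynomial. In Section~\ref{sec:remarks}, the same formula gives an extra factor of \((r-1)(d-r+2)\).

Two ideas come from~\cite{CGSWX}: indexing the points by words and grouping the \(j\)-th part by the \(j\)-th letter, and separating the groups by means of tangents. For \(r=2\), our path is a piecewise linear relative of the scalloped polygon. The use of \(r\) vectors with sum zero is familiar from Sarkaria's proof of Tverberg's theorem~\cite{Sarkaria}, in the form given by B\'ar\'any and Onn~\cite{BO}. The new step is to give each of these vectors its own scale on one path. We do not discuss the upper bounds of~\cite{CGSWX} for disjoint unions.

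\section{A polygonal path and \(f_r(d,s,\ldots,s)>s^r\) for \(d\ge r\)}
This section proves Theorem~\ref{thm:main}. Section~\ref{sec:view} is motivation only and is not used in the proof.

\subsection{Notation}
Let \(W:=[s_1]\times\cdots\times[s_r]\), and call its elements \(a=(a_1,\ldots,a_r)\) \emph{words}. Put
\[
V:=\{\bm y\in\R^r: y_1+\cdots+y_r=0\}.
\]
For \(k\in[r]\), let \(\bm v_k\in V\) be the vector whose \(k\)-th coordinate is \(1-r\) and whose other coordinates equal \(1\). We work in \(\R\times V\cong\R^r\), viewed as a subspace of \(\R^d\).

It is enough to find \(|W|\) points such that each partition of them into parts \(P_1,\ldots,P_r\) admits \(s_j\)-convex sets \(C_j\supseteq P_j\) with no common point. Indeed, this property passes to subsets, so it excludes every \(n\le|W|\) in the definition of \(f_r\).

\subsection{Geometric viewpoint}\label{sec:view}
We walk through the words in lexicographic order, along a path with one edge for each word, and mark a point on each edge. Whenever the prefix of length \(k\) changes, the path bends toward \(\bm v_k\) by an amount of order \(\varepsilon^k\). Now look along the edge of a word \(a\). The point of another word \(b\) appears almost exactly in direction \(\bm v_m\), where \(m\) is the first position at which \(a\) and \(b\) differ. If \(b_j=a_j\), then \(m\ne j\), so this point appears in the halfspace \(y_j>0\). These \(r\) halfspaces of \(V\) have no common point. Figure~\ref{fig:path} shows the case \(r=2\), where \(\bm v_1\) points up and \(\bm v_2\) points down.

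\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.15cm,y=1.1cm]
\fill[blue!12] (2,5.1)--(5,3)--(8,5.1)--cycle;
\fill[red!55] (4,2.9)--(5,3)--(6,2.9)--cycle;
\draw (0.5,7)--(1.5,5.8)--(2.5,4.4)--(3.5,2.8)--(4.5,3)--(5.5,3)--(6.5,2.8)--(7.5,4.4)--(8.5,5.8)--(9.5,7);
\draw[dashed] (1,3)--(9,3);
\foreach \x/\y/\w in {1/6.4/11,2/5.1/12,3/3.6/13}
  \fill (\x,\y) circle (1.3pt) node[left] {\small$\bm p_{\w}$};
\foreach \x/\y/\w in {4/2.9/21,5/3/22,6/2.9/23}
  \fill (\x,\y) circle (1.3pt) node[below=3pt] {\small$\bm p_{\w}$};
\foreach \x/\y/\w in {7/3.6/31,8/5.1/32,9/6.4/33}
  \fill (\x,\y) circle (1.3pt) node[right] {\small$\bm p_{\w}$};
\end{tikzpicture}
\caption{The path for \(r=2\) and \(s_1=s_2=3\). The tangent at \(\bm p_{22}\) has the other points with first letter \(2\) below it, and the other points with second letter \(2\) above it.}
\label{fig:path}
\end{figure}

\subsection{Selection of points}

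\begin{lemma}\label{lem:key}
There are distinct points \(\bm p_a\in\R\times V\) and affine maps \(\pi_a=(\pi_{a,1},\ldots,\pi_{a,r}):\R\times V\to V\), indexed by \(a\in W\), such that \(\pi_a(\bm p_a)=\bm 0\) and
\begin{equation}\label{eq:key}
\pi_{a,j}(\bm p_b)>0\qquad\text{whenever } b\ne a \text{ and } b_j=a_j.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let \(t_a\in\{1,\ldots,|W|\}\) be the rank of \(a\) in lexicographic order. For \(k\in[r]\), the ranks of the words with a given prefix of length \(k\) form a block of consecutive integers. Let \(\Gamma_k\) be the set of half-integers that separate neighboring blocks. Define a convex function and its tangent at \(t_a\) by
\[
\varphi_k(t):=\sum_{c\in\Gamma_k}|t-c|,\qquad
L_{a,k}(t):=\sum_{c\in\Gamma_k}\sgn(t_a-c)\,(t-c),
\]
and put \(\Delta_k(a,b):=\varphi_k(t_b)-L_{a,k}(t_b)\). Each \(c\in\Gamma_k\) contributes \(2|t_b-c|>0\) to this difference if it lies between \(t_a\) and \(t_b\), and \(0\) otherwise. Hence
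\begin{equation}\label{eq:gap}
\Delta_k(a,b)=0\ \text{ if } (a_1,\ldots,a_k)=(b_1,\ldots,b_k),\qquad \Delta_k(a,b)>0\ \text{ otherwise}.
\end{equation}
For a small \(\varepsilon>0\), set
\[
\bm p_a:=\Big(t_a,\ \sum_{k=1}^r\varepsilon^k\varphi_k(t_a)\,\bm v_k\Big),\qquad
\pi_a(t,\bm y):=\bm y-\sum_{k=1}^r\varepsilon^kL_{a,k}(t)\,\bm v_k.
\]
The points have distinct first coordinates, and
\[
\pi_a(\bm p_b)=\sum_{k=1}^r\varepsilon^k\Delta_k(a,b)\,\bm v_k.
\]
By~\eqref{eq:gap}, this vanishes for \(b=a\). Now let \(b\ne a\) and \(b_j=a_j\), and let \(m\) be the first position at which \(a\) and \(b\) differ. Then \(m\ne j\), so the \(j\)-th coordinate of \(\bm v_m\) is \(1\). By~\eqref{eq:gap}, \(\pi_{a,j}(\bm p_b)\) is a polynomial in \(\varepsilon\) whose lowest-order term is \(\Delta_m(a,b)\varepsilon^m\), with a positive coefficient. There are finitely many triples \((a,b,j)\), so~\eqref{eq:key} holds for all of them once \(\varepsilon\) is small enough.
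\end{proof}

\subsection{Empty intersection}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(P:=\{\bm p_a:a\in W\}\), and let \(P=P_1\sqcup\cdots\sqcup P_r\) be any partition. For \(j\in[r]\) and \(i\in[s_j]\), put
\[
C_{j,i}:=\Conv\{\bm p_b\in P_j: b_j=i\},\qquad C_j:=\bigcup_{i=1}^{s_j}C_{j,i}.
\]
Then \(C_j\) is \(s_j\)-convex and contains \(P_j\). Suppose that some point \(\bm x\) lies in every \(C_j\), and choose a word \(a\) with \(\bm x\in C_{j,a_j}\) for all \(j\in[r]\).

By Lemma~\ref{lem:key}, the affine function \(\pi_{a,j}\) vanishes at \(\bm p_a\) and is positive at every generator of \(C_{j,a_j}\) other than \(\bm p_a\). Thus \(\pi_{a,j}(\bm x)\ge0\) for all \(j\), with strict inequality if \(\bm p_a\notin P_j\). Since \(r\ge2\), some part misses \(\bm p_a\). Therefore \(\sum_{j=1}^r\pi_{a,j}(\bm x)>0\), which contradicts \(\pi_a(\bm x)\in V\).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
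Chen, Ge, Shu, Wang and Xu~\cite{CGSWX} also sketch the refinement \(f_r(d,s,\ldots,s)>(d-2r+4)s^r\) for \(d\ge2r-2\), obtained by replacing each point with a small simplex. Their idea combines easily with Lemma~\ref{lem:key}, because the inequalities~\eqref{eq:key} are strict. We may even replace each point with an extremal configuration for Tverberg's theorem, which gives a larger bound when \(r\ge3\).

\begin{prop}\label{prop:refined}
If \(d\ge r\ge2\) and \(s_1,\ldots,s_r\ge1\), then
\[
f_r(d,s_1,\ldots,s_r)>(r-1)(d-r+2)\,s_1s_2\cdots s_r.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:refined}]
We use the sharpness of Tverberg's theorem (see~\cite{BS}): for every \(q\ge1\), there are \((r-1)(q+1)\) points in \(\R^q\) that cannot be divided into \(r\) parts whose convex hulls share a point.

Write \(\R^d=\R\times V\times\R^{d-r}\), identify \(\bm p_a\) with \((\bm p_a,\bm 0)\), and extend \(\pi_a\) by ignoring the last factor. The formula for \(\pi_a\) shows that \(\pi_a^{-1}(\bm 0)\) is a flat of dimension \(d-r+1\) through \(\bm p_a\). In this flat, choose a set \(Q_a\) of \((r-1)(d-r+2)\) points as above. After shrinking each \(Q_a\) toward \(\bm p_a\) by a homothety, the sets \(Q_a\) are pairwise disjoint, and~\eqref{eq:key} gives \(\pi_{a,j}>0\) on \(Q_b\) whenever \(b\ne a\) and \(b_j=a_j\).

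Given a partition \(P_1\sqcup\cdots\sqcup P_r\) of \(\bigcup_{a\in W}Q_a\), cover \(P_j\) by the \(s_j\) convex sets
\[
C_{j,i}:=\Conv\Big(P_j\cap\bigcup_{b:\,b_j=i}Q_b\Big),\qquad i\in[s_j].
\]
Suppose that \(\bm x\in\bigcap_{j=1}^rC_{j,a_j}\) for some word \(a\). The numbers \(\pi_{a,j}(\bm x)\) are nonnegative and sum to zero, so all of them vanish. Hence, when \(\bm x\) is written as a convex combination of the generators of \(C_{j,a_j}\), only points of \(Q_a\) have positive weight. Thus \(\bm x\in\Conv(P_j\cap Q_a)\) for every \(j\), contrary to the choice of \(Q_a\).
\end{proof}

For fixed \(d\ge r+2\) and large \(s\), the lower bound of order \(s^r\log s\) in~\cite{GSX} is stronger than Proposition~\ref{prop:refined}.

There is little room to weaken the hypothesis \(d\ge r\). Ge, Shu and Xu~\cite{GSX} proved that \(f_r(d,s,\ldots,s)=O_{d,r}(s^{d+1}\log s)\) for \(r\ge d+1\), so the bound \(s^r\) fails for \(d\le r-2\) and large \(s\). It also fails for \((r,d)=(2,1)\), since \(f_2(1,s,s)=O(s)\) by~\cite{AS}. The remaining case is part of the gap between \(s^d\) and \(s^{d+1}\log s\) pointed out in~\cite{GSX}.

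\begin{ques}
For fixed \(r\ge3\), is \(f_r(r-1,s,\ldots,s)=o(s^r)\) as \(s\to\infty\)?
\end{ques}

\end{document}
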